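\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorA}{Corollary A}
\newtheorem*{CorB}{Corollary B}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}
\newtheorem{Qu}[Prop]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\x}{\times}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\RFC}{\mathrm{RFC}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ctimes}{\mathbin{\widehat\otimes}}

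\begin{document}
\title[The K\"unneth formula for arbitrary perturbations]{The K\"unneth formula in Rabinowitz Floer homology for arbitrary perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang defined the Rabinowitz Floer homology of a product of two restricted contact hypersurfaces, and proved a K\"unneth formula, for Hamiltonian perturbations which split. We remove the splitting assumption whenever the two Reeb flows have disjoint ranges of mean index per unit action, and we obtain leafwise intersection points up to a sharp Hofer bound. We also show that the statement without this condition is false. There are products of convex hypersurfaces, arbitrarily $C^\infty$-close to $S^3\x S^3\subset\R^8$, on which a Hamiltonian diffeomorphism of arbitrarily small Hofer norm has no leafwise intersection point. For a large class of Zoll hypersurfaces our condition is necessary and sufficient for persistence on all nearby products.
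\end{abstract}
\maketitle

\section{Introduction}

A product of two contact hypersurfaces is coisotropic, but it is usually not of contact type. Kang \cite[Theorem A]{Ka1} constructed Rabinowitz Floer homology on such a product and proved a K\"unneth formula. His theorem covers split perturbations $F_1\oplus F_2$ only, and he asked which other perturbations have a leafwise intersection point \cite[Question 1.2]{Ka1}. The difficulty is that there are two Lagrange multipliers, while the action controls only their sum. We show that the index supplies the missing control unless the two Reeb flows are in resonance, and that in resonance the theorem can fail.

As in \cite{Ka1}, let $(M_i,\om_i=d\lambda_i)$, $i=1,2$, be exact and convex at infinity. Let $\Sigma_i$ bound a compact region $W_i\subset M_i$, with the Liouville vector field pointing outward. Write $r_i$ for the radial coordinate of the Liouville collar, so that $\Sigma_i=\{r_i=1\}$. Put $M=M_1\x M_2$, $\lambda=\lambda_1\oplus\lambda_2$ and $\Sigma=\Sigma_1\x\Sigma_2$. We use $\Z/2$-coefficients and the convention $i_{X_F}\om=-dF$, for which $X_{r_i}$ is the Reeb vector field. In order to have an integer grading, \emph{we assume throughout that $c_1(TM_i)=0$}, and we trivialize $\det_{\mathbb C}TM_i$.

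By a \emph{perturbation} we mean a Hamiltonian $F=F_0+F_1\oplus F_2$, where $F_0\in C_c^\infty(S^1\x M)$ and $F_i\in C_c^\infty(S^1\x M_i)$ vanish for $t\in[\frac12,1]$. Its Hofer norm is $\|F\|=\int_0^1(\max F_t-\min F_t)\,dt$. Every $\phi\in\Ham_c(M)$ is generated by compactly supported perturbations, and $\|\phi\|$ is the infimum of their norms. The Rabinowitz action functional $\A_F$ is recalled in Section 2.

\begin{Def}
For $x\in\Sigma_i$ and $T\in\R$, let $\pi\Delta_i(x,T)$ be the change in the argument of the complex determinant of the unitary part of $d\phi^t_{r_i}(x)$ as $t$ runs from $0$ to $T$. Consider sequences of Reeb segments $(x_\nu,T_\nu)$ with $T_\nu\to\infty$ which are homotopic in $M_i$, with fixed ends, to paths of bounded length. The \emph{rotation interval} $I(\Sigma_i)$ is the closed convex hull of all limits of $\Delta_i(x_\nu,T_\nu)/T_\nu$. It is compact and may be empty. The pair $(\Sigma_1,\Sigma_2)$ is \emph{non-resonant} if $I(\Sigma_1)\cap I(\Sigma_2)=\emptyset$.
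\end{Def}

For the boundary of the ellipsoid $E(a_1,\dots,a_n)$ we have $I=\{2\sum1/a_j\}$. For the unit cotangent bundle of an orientable manifold of nonpositive curvature we have $I=\emptyset$. Multiplying a contact form by $s>0$ divides $I$ by $s$. Hence if $0\notin I(\Sigma_2)$, every sufficiently small Liouville copy of $\Sigma_2$ is non-resonant with a given $\Sigma_1$.

\begin{Def}
Let $\bb(\Sigma_i)$ be the supremum of all $c>0$ such that the natural map
\[
\RFH^{(a,b)}(\Sigma_i,M_i)\longrightarrow\RFH^{(a+c,b+c)}(\Sigma_i,M_i)
\]
is nonzero for some $a<b$, the four endpoints not being critical values. Let $\wp(\Sigma_i)\in(0,\infty]$ be the smallest period of a closed Reeb orbit which is contractible in $M_i$.
\end{Def}

We write $\RFC$ for the Rabinowitz Floer complex and $\ctimes$ for the tensor product completed with respect to the total action.

\begin{ThmA}
Let $(\Sigma_1,\Sigma_2)$ be non-resonant.
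\begin{enumerate}
\item[(A1)] For a generic perturbation $F$, not necessarily split, the critical points of $\A_F$ generate a Floer complex which is chain homotopy equivalent to $\RFC(\Sigma_1)\ctimes\RFC(\Sigma_2)$. Thus
\[
\HF_n(\A_F)\cong\RFH_n(\Sigma,M)\cong H_n\big(\RFC(\Sigma_1)\ctimes\RFC(\Sigma_2)\big).
\]
\item[(A2)] Every $\phi\in\Ham_c(M)$ with $\|\phi\|<\min\{\bb(\Sigma_1),\bb(\Sigma_2)\}$ has a leafwise intersection point on $\Sigma$. In particular this holds if $\|\phi\|<\min\{\wp(\Sigma_1),\wp(\Sigma_2)\}$, and it holds for all $\phi$ if both $\RFH(\Sigma_i,M_i)$ are nonzero.
\end{enumerate}
\end{ThmA}

The bound in (A2) is sharp, since for two ellipsoids $\min\{\wp(\Sigma_1),\wp(\Sigma_2)\}$ is the displacement energy of one of the factors. Remark \ref{rmk:homology} expresses (A1) in terms of the homologies of the factors.

One would like Theorem A to hold for all pairs, as it does for split perturbations. This is false. Call $\Sigma_i$ \emph{Zoll} if it is connected and its Reeb flow is a free circle action whose orbits are contractible in $W_i$. If $a_i$ is the period and $\mu_i=\Delta_i(x,a_i)\in2\Z$, then $I(\Sigma_i)=\{\mu_i/a_i\}$.

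\begin{ThmB}
Let $\Sigma_1$ and $\Sigma_2$ be Zoll, and assume that the orbit space of $\Sigma_1$ is $S^2$ or has dimension at least four. Suppose that $\mu_1/a_1=\mu_2/a_2$. Then for every $\epsilon>0$, every $C^\infty$-neighborhood of $\Sigma_1$ contains a hypersurface $\Sigma_1'$ such that some $\phi\in\Ham_c(M)$ with $\|\phi\|<\epsilon$ has no leafwise intersection point on $\Sigma_1'\x\Sigma_2$.
\end{ThmB}

The two theorems together give the following corollaries, which are proved in Section 5.

\begin{CorA}
Let $\Sigma_1,\Sigma_2$ be Zoll, with the orbit space of $\Sigma_1$ as in Theorem B. The following are equivalent.
\begin{enumerate}
\item $\mu_1/a_1\neq\mu_2/a_2$.
\item There is $\epsilon>0$ such that for all $\Sigma_i'$ sufficiently $C^\infty$-close to $\Sigma_i$, every $\phi\in\Ham_c(M)$ with $\|\phi\|<\epsilon$ has a leafwise intersection point on $\Sigma_1'\x\Sigma_2'$.
\end{enumerate}
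For the spheres $\{\pi|z|^2=a_i\}\subset\mathbb C^{n_i}$ with $n_1\geq2$ and $n_2\geq1$, the first condition reads $n_1/a_1\neq n_2/a_2$.
\end{CorA}

\begin{CorB}
Let $\Sigma_i\subset T^*S^n$, $n\geq2$, be the round cosphere bundle of radius $s_i$. If $s_1\neq s_2$, every $\phi\in\Ham_c(M)$ has a leafwise intersection point on every product close to $\Sigma_1\x\Sigma_2$. If $s_1=s_2$, there are arbitrarily close products $\Sigma_1'\x\Sigma_2$ and perturbations $F$ such that $\A_F$ has no critical point, although $\RFH(\Sigma_1'\x\Sigma_2,M)\neq0$. For these, no differential makes {\rm(A1)} true.
\end{CorB}

\begin{Rmk}
The differential in (A1) counts gradient flow lines of a functional which agrees with $\A_F$ on $\{|\eta_1|\leq R\}$, with $R\to\infty$. For split data it is the differential of \cite{Ka1}. We do not claim compactness for the flow lines of $\A_F$ itself. In Theorem B the hypersurface $\Sigma_1'$ depends on $\epsilon$, so we leave the following question open.
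\end{Rmk}

\begin{Qu}
Does each fixed resonant product have some positive Hofer threshold below which leafwise intersection points exist? By Theorem B, it could not be locally uniform in the hypersurfaces.
\end{Qu}

\subsection{Leafwise intersections}
The characteristic leaves of $\Sigma$ are the products of two Reeb trajectories. A point $x\in\Sigma$ is a \emph{leafwise intersection point} of $\phi$ if $\phi(x)$ lies on the leaf through $x$. The existence problem goes back to Moser \cite{Mo}. For Hofer-small maps it was solved under contact conditions by Hofer \cite{Ho}, Ginzburg \cite{Gi1}, G\"urel \cite{Gu}, Albers--Frauenfelder \cite{AF} and Kang \cite{Ka2}, among others. Ziltener \cite{Z1} treated coisotropic submanifolds whose leaves form a fibration; see \cite{GZ} for recent developments. He also treated $C^0$-small flows on arbitrary closed coisotropic submanifolds \cite{Z2}. A typical product of convex hypersurfaces in $\R^4\x\R^4$ is neither of contact type nor fibered by its leaves.

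Ginzburg--G\"urel \cite{GG} used symplectic plugs to construct a hypersurface on which arbitrarily Hofer-small maps have no leafwise intersections. It is $C^0$-close to a sphere and is not stable. From them we take the idea of destroying leafwise intersections by changing the characteristic flow. No change of $\Sigma_1$ can achieve this for a Hofer-small split map, by \cite{AF}. Our mechanism uses both factors: the critical points are pushed to infinity along the line $\eta_1+\eta_2=0$.

The rotation interval is built from Ruelle's rotation number \cite{Ru}, and mean indices were used in coisotropic rigidity by Ginzburg \cite{Gi2}. The number $\bb$ is a variant of Usher's boundary depth \cite{Us}. The truncation in Section 2 is modeled on the description of Rabinowitz Floer homology by Hamiltonians of finite slope in \cite{CFO}.

\section{The truncated Rabinowitz action functional}

We number the factors of a non-resonant pair so that
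\begin{equation}\label{eq:label}
I(\Sigma_2)\cap\mathrm{conv}\big(I(\Sigma_1)\cup\{0\}\big)=\emptyset .
\end{equation}
This is possible. If one interval is empty, take it as the second. Otherwise take the upper interval as the second if it consists of positive numbers, and the lower interval if it does not.

Let $G_i=g(r_i)$, extended locally constantly to $M_i$. Here $g$ is smooth and nondecreasing with $|g|\leq\frac12$. It equals $-\frac14$ on $(0,\frac12]$, is convex on $(0,1]$, equals $r-1$ near $1$, and becomes constant slightly beyond $1$. By convexity,
\begin{equation}\label{eq:convex}
\tfrac14\leq rg'-g\leq1,\qquad 0\leq g'\leq rg'-g\qquad\text{on }(0,1].
\end{equation}
Fix $\chi\geq0$ with support in $(\frac12,1)$ and integral one, and put $H_i=\chi(t)G_i$. For a contractible loop $v=(v_1,v_2)$ in $M$ and $\eta\in\R^2$, set
\[
\A_F(v,\eta)=\int v^*\lambda-\eta_1\int_0^1H_1(t,v)\,dt-\eta_2\int_0^1H_2(t,v)\,dt-\int_0^1F(t,v)\,dt .
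\]
If $(v,\eta)$ is a critical point, then $v(0)$ is a leafwise intersection point of $\phi_F$ \cite{AF,Ka1}.

Choose a smooth $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta''>0$ on $(0,1)$ and $\beta'=1$ on $[1,\infty)$. For $R\geq1$ define
\[
\beta_R(\eta_1)=\beta(\eta_1-R)-\beta(-\eta_1-R),\qquad \A_{F,R}=\A_F-\beta_R(\eta_1),
\]
and let $\A_{F,\infty}=\A_F$. Note that $\beta_R'\geq0$. With $X=\eta_1X_{H_1}+\eta_2X_{H_2}+X_F$, the negative gradient flow equation is
\begin{equation}\label{eq:flow}
\p_sv=J(\p_tv-X),\qquad \p_s\eta_1=\int_0^1H_1\,dt+\beta_R'(\eta_1),\qquad\p_s\eta_2=\int_0^1H_2\,dt .
\end{equation}
Here $J=J_{t,\eta}$ is a uniformly bounded family of compatible almost complex structures. Outside a compact subset of $M$ we take it split, with factors of contact type at infinity.

At a critical point, $G_2(v)=0$ and $G_1(v)=-\beta_R'(\eta_1)\leq0$ for $t\in[\frac12,1]$. On this interval $v_2$ follows the Reeb flow on $\Sigma_2$ for time $\eta_2$, and $v_1$ follows it on a level $r\leq1$ for time $T_1=\eta_1g'(r)$. If $v_1$ lies where $G_1=-\frac14$, it is constant and we set $r=\frac12$. Since $|\beta_R(\eta_1)|\leq1$ at a critical point,
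\begin{equation}\label{eq:action}
\A_{F,R}(v,\eta)=\alpha+\eta_2+O(1),\qquad\text{where }\alpha=\eta_1\big(rg'(r)-g(r)\big).
\end{equation}
The index, which is discussed in the appendix, satisfies
\begin{equation}\label{eq:index}
\mu(v,\eta)=\Delta_1(x_1,T_1)+\Delta_2(x_2,\eta_2)+O(1),
\end{equation}
where $x_i\in\Sigma_i$ are the radial projections of the initial points of the two segments. Both error terms are uniform in $R$ and locally uniform in $F$.

\subsection{Compactness of critical points}
\begin{Prop}\label{prop:crit}
Assume \eqref{eq:label}. Let $F_\nu\to F$ in $C^\infty$ and $R_\nu\in[1,\infty]$. Then every sequence of critical points of $\A_{F_\nu,R_\nu}$ with bounded action and bounded index has bounded Lagrange multipliers.
\end{Prop}
\begin{proof}
Suppose not. By \eqref{eq:convex} and \eqref{eq:action}, along a subsequence $|\alpha|\to\infty$, $\eta_2/\alpha\to-1$ and $T_1/\alpha\to\kappa\in[0,1]$. Dividing \eqref{eq:index} by $\alpha$ and passing to a further subsequence, we find
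\[
\lim\frac{\Delta_2(x_2,\eta_2)}{\eta_2}=\lim\frac{\Delta_1(x_1,T_1)}{\alpha}.
\]
Each Reeb segment is closed up to a contractible loop by $v_i|_{[0,1/2]}$, which has bounded length. After reversing the segments of negative time, we see that the left side lies in $I(\Sigma_2)$. The right side is zero if $\kappa=0$, and lies in $\kappa I(\Sigma_1)$ otherwise. This contradicts \eqref{eq:label}.
\end{proof}

Thus, given bounds on action and index, the critical points of $\A_{F,R}$ within these bounds coincide with those of $\A_F$ for all large $R$, and they form a compact set.

\subsection{Compactness of gradient flow lines}
\begin{Prop}\label{prop:flow}
Fix $R<\infty$. The flow lines of $\A_{F,R}$ between critical points with action in a bounded interval are relatively compact in $C^\infty_{\mathrm{loc}}$. The same holds for the continuation equations of homotopies $F_s$ within a compact family of perturbations, provided $\int\max|\p_sF_s|\,ds$ is bounded.
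\end{Prop}
\begin{proof}
The energy and the action along the flow lines are bounded by some $E$. Where $|\eta_1|\geq R+1$ we have $\p_s\eta_1\geq\frac12$. A flow line which entered this region would stay there in forward or in backward time, and would have infinite energy. So $|\eta_1|\leq R+1$. Where $v_i$ lies outside a large compact subset of $M_i$, it solves an unperturbed Cauchy--Riemann equation. The maximum principle therefore confines $v$ to a compact set.

We bound $\eta_2$ by the argument of Cieliebak--Frauenfelder \cite{CF}. Put $Z=\p_tv-X$. On $[\frac12,1]$ we have $\p_tG_2(v)=dG_2(Z)$. Together with the last equation in \eqref{eq:flow}, this gives $|G_2(v)|\leq C\|\nabla\A_{F,R}\|$ there. So there is $\epsilon>0$ such that $\|\nabla\A_{F,R}\|\leq\epsilon$ forces $v_2([\frac12,1])$ into the region where $G_2=r_2-1$. In that case, in the identity
\[
\A_{F,R}=\int\lambda(Z)\,dt+\sum_{i=1}^2\eta_i\int\big(\lambda(X_{H_i})-H_i\big)dt+\int\big(\lambda(X_F)-F\big)dt-\beta_R(\eta_1),
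\]
the term $i=2$ equals $\eta_2$ and all other terms are bounded. Hence $\eta_2$ is bounded at such times. Every $s$-interval of length greater than $E/\epsilon^2$ contains such a time, and $|\p_s\eta_2|\leq\frac12$. So $\eta_2$ is bounded everywhere. Exactness excludes bubbling, and elliptic regularity finishes the proof.
\end{proof}

\section{K\"unneth formula for arbitrary perturbations}

\subsection{Rabinowitz Floer homology}
For a Morse functional, $\CF_n$ denotes the space of formal sums of critical points of index $n$ with finitely many terms above each action level. We take $C_i=\RFC(\Sigma_i)$ to be the complex of the Rabinowitz action functional of $\Sigma_i$ with a generic perturbation $f_i$. It computes $\RFH(\Sigma_i,M_i)$, and it computes any given $\RFH^{(a,b)}(\Sigma_i,M_i)$ if $f_i$ is small \cite{AF}. For $f=f_1\oplus f_2$ we have $\CF(\A_f)=C_1\ctimes C_2$, and the homology of this complex is $\RFH(\Sigma,M)$ \cite{Ka1}.

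For generic $F$, all $\A_{F,R}$ with $R\in\N\cup\{\infty\}$ are Morse. To see this, let $(\hat v,\hat\eta)$ lie in the kernel of the Hessian and annihilate all variations of $F$. Then $\hat v=0$ on $[0,\frac12]$. Solving the linearized equation on $[\frac12,1]$ gives $\hat\eta_1X_{G_1}+\hat\eta_2X_{G_2}=0$. Hence $\hat\eta_2=0$, and $\hat\eta_1=0$ unless $dG_1=0$. In the latter case $\beta_R'(\eta_1)=\frac14$, and the equation $\beta_R''(\eta_1)\hat\eta_1=0$ again gives $\hat\eta_1=0$. So $(\hat v,\hat\eta)=0$, and the Sard--Smale theorem applies.

Flow lines with $\p_sv\not\equiv0$ are regular for generic $J_{t,\eta}$ by the usual argument; see \cite[Section 4.3]{AM}. On a nonconstant flow line with $\p_sv\equiv0$, only $\eta_1$ moves, and $G_1$ is constant to second order along $v|_{[1/2,1]}$. Its linearized operator is the direct sum of a surjective scalar operator and an invertible $s$-independent one, so it is regular too.

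With Proposition \ref{prop:flow}, standard Floer theory now gives, for each $R\in\N$, differentials $\p^R$ and continuation maps
\[
\Phi^R:\CF(\A_{f,R})\to\CF(\A_{F,R}),\qquad\Psi^R:\CF(\A_{F,R})\to\CF(\A_{f,R}).
\]
These raise the action by at most $e_+=\int\max(f_t-F_t)\,dt$ and $e_-=\int\max(F_t-f_t)\,dt$ respectively. Both compositions are homotopic to the identity, through homotopies which raise the action by at most $e_++e_-=\|F-f\|$.

Two critical points $x,y$ of $\A_F$ are critical points of $\A_{F,R}$ for all large $R$, so the coefficient $\langle\p^Rx,y\rangle\in\Z/2$ is then defined. There are countably many pairs $(x,y)$. Choose any sequence $R\to\infty$ along which each coefficient is eventually constant, and put
\[
\langle\p x,y\rangle=\lim\langle\p^Rx,y\rangle .
\]

\begin{Prop}\label{prop:equiv}
Assume \eqref{eq:label}. Then $\p$ is a differential on $\CF(\A_F)$. There are chain maps $\Phi:C_1\ctimes C_2\to\CF(\A_F)$ and $\Psi:\CF(\A_F)\to C_1\ctimes C_2$ which raise the action by at most $e_+$ and $e_-$. Both compositions are homotopic to the identity, through homotopies which raise the action by at most $\|F-f\|$.
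\end{Prop}
\begin{proof}
Pass to a subsequence along which the coefficients of $\Phi^R$, of $\Psi^R$, of the homotopies and of the differential of $\A_{f,R}$ also stabilize. This does not change $\p$. By Proposition \ref{prop:crit}, $\A_F$ and $\A_f$ have finitely many critical points of given index in each bounded action interval. So the limiting coefficients define maps between the completed spaces.

Consider one of the required identities, such as $\p\p=0$, and its coefficient at a pair $(x,z)$. For finite $R$ the identity holds, and its coefficient involves sums over intermediate critical points $y$. The index and action of $y$ are bounded in terms of $x$ and $z$, independently of $R$. By Proposition \ref{prop:crit}, for large $R$ these sums run over a fixed finite set of critical points of $\A_F$ or $\A_f$. The identity therefore passes to the limit.

It remains to identify the limiting differential for $f$. Choose $J$ split and regular in each factor. A flow line of index one is then constant in one factor. So it suffices to show that, for large $R$, the truncation does not change the flow lines between two given generators of $C_1$. Such a flow line solves the untruncated equation up to the first time $s_0$ with $|\eta_1(s_0)|=R$. Apply the estimate for the multiplier from Proposition \ref{prop:flow} to the first factor alone, on $(-\infty,s_0]$. It bounds $|\eta_1(s_0)|$ independently of $R$. For large $R$ there is therefore no such time, for either equation.
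\end{proof}

\subsection{Proof of Theorem A}
Proposition \ref{prop:equiv} proves (A1). For (A2) we use the following lemma, in which superscripts indicate the action filtration.

\begin{Lemma}\label{lem:witness}
Let $C$ be $C_1$ or $C_2$, and suppose that $H(C^{(a,b]})\to H(C^{(a+c,b+c]})$ is nonzero. Then there are $t\in\R$, a homogeneous chain $x$ and a finitely supported cochain $\zeta$ such that
\begin{equation}\label{eq:witness}
x\in C^{\leq t},\qquad\p x\in C^{<t-c},\qquad\zeta(C^{<t})=0,\qquad\zeta(\p C^{\leq t+c})=0,\qquad\zeta(x)=1 .
\end{equation}
\end{Lemma}
\begin{proof}
The finite complex $C^{(a-c,b+c]}$ has a homogeneous basis, compatible with the filtration, which consists of pairs $\{y,\p y\}$ and unpaired cycles \cite{Ba}. Suppose that every basis element with action in $(a,b]$ has a partner whose action differs by at most $c$. Then the given map is zero. So some basis element with action $t\in(a,b]$ has no such partner. Let $x$ be this element and let $\zeta$ be the dual basis element.
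\end{proof}

Let $\phi=\phi_F$ with $\|F\|<c<\min_i\bb(\Sigma_i)$. For small generic $f_i$ we have $\|F-f\|<c$, and the lemma gives triples $(t_i,x_i,\zeta_i)$ which satisfy \eqref{eq:witness}. By the Leibniz rule,
\[
t=t_1+t_2,\qquad x=x_1\otimes x_2,\qquad\zeta=\zeta_1\otimes\zeta_2
\]
satisfy \eqref{eq:witness} in $C_1\ctimes C_2$.

Take generic $F_\nu\to F$ with $\|F_\nu-f\|<c$, and write $\Psi\Phi=\id+\p K+K\p$ as in Proposition \ref{prop:equiv}. By \eqref{eq:witness}, $\zeta(\p Kx)=\zeta(K\p x)=0$, so $\zeta(\Psi\Phi x)=1$. Hence $\A_{F_\nu}$ has a critical point of index $\deg x$ with action in $[t-e_-,t+e_+]$. By Proposition \ref{prop:crit}, a subsequence converges to a critical point of $\A_F$. This gives the leafwise intersection point.

For the last assertions of (A2), recall that $\RFH^{(a,b)}(\Sigma_i,M_i)\cong H(\Sigma_i)\neq0$ for $-\wp<a<0<b<\wp$, compatibly with the natural maps \cite{CF,AF}. Thus $\bb\geq\wp$. Moreover $\RFH=\varinjlim_b\varprojlim_a\RFH^{(a,b)}$ over a field \cite{CF2}, and this vanishes if $\bb<\infty$. \qed

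\begin{Rmk}\label{rmk:homology}
Suppose that the two rotation intervals are nonempty and disjoint, and do not contain $0$. Then $C_i$ is finite dimensional in each degree, and the ratios of action to degree accumulate only in $1/I(\Sigma_i)$. After interchanging the factors if necessary, the action in bidegree $(p,n-p)$ tends to $\mp\infty$ as $p\to\pm\infty$. Splitting each $C_i$ into its homology and a contractible complex, we obtain
\[
\HF_n(\A_F)\cong\bigoplus_{p<0}\RFH_p(\Sigma_1)\otimes\RFH_{n-p}(\Sigma_2)\ \oplus\ \prod_{p\geq0}\RFH_p(\Sigma_1)\otimes\RFH_{n-p}(\Sigma_2).
\]
\end{Rmk}

\section{Resonant products}

This section proves Theorem B and uses no Floer theory. We first construct a Hofer-small map whose leafwise intersection points on $\Sigma$ form finitely many annuli. Each annulus is contractible in its leaf, while its image winds around the leaf in the direction $\eta_1+\eta_2=0$. Resonance is what permits this winding. A small change of $\Sigma_1$ then replaces the annulus by its universal cover, where the critical points can be sent to infinity.

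\subsection{A model function}
Use coordinates $(u,\xi)$ on $\R^2$ and let $\sigma=[0,1]\x\{0\}$. Choose smooth functions $m(u,\xi)$, $n(u)$ and $\ell_0(\xi)>0$ as follows.
\begin{itemize}
\item $m(u,0)=0$, $m$ vanishes to infinite order on $\sigma$, $\p_\xi m>0$ off $\sigma$, and $m=\xi$ outside $[-1,2]\x[-\frac12,\frac12]$.
\item $n=1$ outside a compact subset of $(0,1)$, and $n$ has exactly two zeros, both simple.
\item $\ell_0=1$ for $\xi\leq1$, and $\ell_0=\xi$ for $\xi\geq2$.
\end{itemize}
Define a smooth function $S$ by $S=m$ for $\xi\leq0$ and $S=m\cdot n(u/\ell_0(\xi))$ for $\xi\geq0$.

\begin{Lemma}\label{lem:saddle}
The critical set of $S$ is $\sigma$. There is a diffeomorphism $j$ of $\R^2$ such that $S\circ j^{-1}$ equals $Q(y)=\frac12(y_1^2-y_2^2)$ outside a compact set.
\end{Lemma}
\begin{proof}
For $\xi\leq0$ the first assertion is clear. For $\xi>0$ use the coordinates $(u/\ell_0(\xi),\xi)$. The second partial derivative of $S$ is nonzero where $n\neq0$, and the first is nonzero where $n=0$.

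In polar coordinates $(\varrho,\varphi)$ we have $S=\varrho\,w(\varphi)$ near infinity, where $w$ has four simple zeros. Write $w=\frac12w_0\cos2\gamma$, with $w_0>0$ and $\gamma$ an orientation preserving diffeomorphism of the circle. Put $j=(\sqrt{\varrho\,w_0(\varphi)},\gamma(\varphi))$ near infinity, and extend it to a diffeomorphism of the plane.
\end{proof}

Restrict $m,n,S$ to $[-3,5]\x(-1,1)$ and extend them with period $8$ in $u$. Call the results $\bar m,\bar n,\bar S$. For small $\delta>0$ choose a smooth $b(\xi)$ with $b=0$ on $[-\delta,\delta]$, with $0<b'\leq2$ elsewhere, and with $b=\xi$ for $|\xi|\geq3\delta$. The function
\[
S_\delta(u,\xi)=\bar S(u,b(\xi))
\]
has critical set $\{|\xi|\leq\delta\}$. On the universal cover of the annulus, a rapidly decaying perturbation removes all of it.

\begin{Lemma}\label{lem:escape}
For $\delta<\delta'<1$ there is a smooth function $e$ on $\R\x(-1,1)$, supported in $\{|\xi|\leq\delta'\}$, with the following properties. The function $e$ and each of its derivatives are $O(\exp(-u^2/2))$, and $S_\delta+\nu e$ has no critical point for all sufficiently small $\nu>0$.
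\end{Lemma}
\begin{proof}
Choose a nondecreasing $\ell(\xi)$ with $\ell=0$ for $\xi\leq-\delta$ and $\ell=1$ for $\xi\geq\delta$. Choose $a(\xi)\geq0$ supported in $[-\delta',\delta']$, with $a>0$ and $a'>0$ on $[-\delta,\delta]$. Put $e=a(\xi)\exp(-u^2)\,\bar n(\ell(\xi)u)$. Since $\bar n(0)=1$,
\[
S_\delta+\nu e=P\cdot\bar n(\ell(\xi)u),\qquad P=\bar m(u,b(\xi))+\nu a(\xi)\exp(-u^2).
\]
For small $\nu>0$ we have $\p_\xi P>0$ everywhere, because $b'\,\p_\xi\bar m$ has a positive lower bound on $\{a'<0\}$. Where $\ell=0$, also $\ell'=0$, so the $\xi$-derivative of $S_\delta+\nu e$ is $\p_\xi P\neq0$.

Where $\ell>0$ we have $P>0$. The vector field $Y=\ell\,\p_\xi-\ell'u\,\p_u$ annihilates $\ell(\xi)u$. On the support of $\ell'$ we have $b=0$, so $u\,\p_uP\leq0$ there. Hence $YP>0$. If $\bar n(\ell u)\neq0$, the derivative of $S_\delta+\nu e$ along $Y$ is nonzero. If $\bar n(\ell u)=0$, its $u$-derivative is $P\ell\,\bar n'(\ell u)\neq0$.
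\end{proof}

\subsection{Moving an arc}
The next lemma combines the standard flexibility of isotropic arcs with the commutator estimate of Eliashberg--Polterovich \cite{EP}.

\begin{Lemma}\label{lem:arc}
Let $\dim M=2N\geq6$. Let $U\subset M$ be open, $\Gamma\subset M$ an embedded circle and $\gamma\subset\Gamma\cap U$ a compact arc. Let $\Psi$ be a symplectic embedding of a neighborhood of $\Gamma$ which is the identity near $\overline{\Gamma\setminus\gamma}$ and satisfies $\Psi(\gamma)\subset U$. Assume that
\begin{enumerate}
\item the loop formed by $\gamma$ and $\Psi(\gamma)$ bounds a disk in $U$;
\item the integral of $\lambda$ over this loop is zero;
\item in a trivialization over the disk, the loop of matrices $d\Psi|_\gamma$ has Maslov index zero.
\end{enumerate}
Then there is $\psi\in\Ham_c(U)$ of arbitrarily small Hofer norm with $\psi=\Psi$ near $\Gamma$.
\end{Lemma}
\begin{proof}
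By (1) and general position, there is an isotopy of embedded circles $\Gamma_s$ from $\Gamma$ to $\Psi|_\Gamma$ which moves only an interior part of $\gamma$, within $U$. Take it stationary for $s$ near $0$ and $1$. By (2), $a(s)=\int_{\Gamma_s}\lambda-\int_\Gamma\lambda$ has compact support in $(0,1)$.

Choose a small Darboux ball in $U$, centered on the stationary part of $\gamma$, which meets every $\Gamma_s$ in the same segment of the $q_1$-axis. Replace this segment by the graph
\[
(q_2,p_2)=\big(a(s)\zeta_1(q_1),\,\kappa(s)\zeta_2(q_1)\big).
\]
Here $\kappa\in C_c^\infty(0,1)$ equals one on the support of $a$, and $\zeta_1,\zeta_2$ are compactly supported, $C^0$-small and rapidly oscillating, with $\int\zeta_2\,d\zeta_1=-1$. After this change, $\int_{\Gamma_s}\lambda$ is constant.

Extend the derivative of the isotopy to symplectic bundle maps $TM|_\Gamma\to TM|_{\Gamma_s}$ which go from the identity to $d\Psi$ and are the identity near $\overline{\Gamma\setminus\gamma}$. The obstruction lies in $\pi_1$ of the stabilizer of a nonzero vector in $\mathrm{Sp}(2N)$. This group maps isomorphically to $\pi_1\mathrm{Sp}(2N)$, so the obstruction vanishes by (3). Using tubular neighborhoods, realize the bundle maps by germs of embeddings $\Psi_s$ along $\Gamma$, with $\Psi_0=\id$, $\Psi_1=\Psi$, and $\Psi_s=\id$ near $\overline{\Gamma\setminus\gamma}$. Moser's argument with the radial primitive makes the $\Psi_s$ symplectic and preserves these conditions.

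Since $\int_{\Gamma_s}\lambda$ is constant, $\Psi_s$ is generated near $\Gamma_s$ by a Hamiltonian which vanishes near $\overline{\Gamma\setminus\gamma}$. Cutting it off gives $\psi'\in\Ham_c(V)$ with $\psi'=\Psi$ near $\Gamma$, where $V\subset U$ is any prescribed neighborhood of the trace of the moving arc.

This trace has dimension at most two. Hence there is an arbitrarily Hofer-small $\tau\in\Ham_c(U)$ which moves it off $\Gamma$. Choose $V$ so small that $\tau(\overline V)\cap\Gamma=\emptyset$. Then $\psi=\psi'\tau\psi'^{-1}\tau^{-1}$ equals $\psi'$ near $\Gamma$, and $\|\psi\|\leq2\|\tau\|$.
\end{proof}

\subsection{Proof of Theorem B}
If $\mu_1\neq0$, then $a_1/a_2$ is rational. If $\mu_1=\mu_2=0$, we make it rational by moving $\Sigma_1$ slightly along the Liouville flow. So there are coprime integers $k_1>0>k_2$ with
\begin{equation}\label{eq:resonance}
k_1a_1+k_2a_2=0,\qquad k_1\mu_1+k_2\mu_2=0 .
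\end{equation}

Over a Darboux chart $z_i'$ of the orbit space $P_i$ of $\Sigma_i$, the contact form is $d\theta_i+\lambda_0(z_i')$, where $\theta_i\in\R/a_i\Z$ and $\lambda_0$ is the radial primitive. With $\rho_i=r_i-1$ and $z_i=\sqrt{r_i}\,z_i'$ we get $\lambda_i=(1+\rho_i)d\theta_i+\lambda_0(z_i)$. A neighborhood of a leaf
\[
T=\R/a_1\Z\x\R/a_2\Z
\]
is thus a neighborhood of $T\x\{0\}$ in $T^*T\x\R^{2N-4}$. We write its points as $(y,\rho,z)$, with $y\in T$, $\rho=\rho_1d\theta_1+\rho_2d\theta_2$ and $z=(z_1,z_2)$. Then $\Sigma=\{\rho=0\}$, and its leaves are the level sets of $z$. We split further $z_1=(q,p,w_1)$, with symplectic form $dp\wedge dq$ on the first plane, and put $w=(w_1,z_2)$.

For a local diffeomorphism $A$ of $T$ and a function $S$ on its domain, define the symplectic map
\[
[A,S](y,\rho)=\big(A(y),\,A_*(\rho+dS(y))\big).
\]
Thus $[\id,S]$ is the time-one map of $-S$. The map $\phi$ is built in five steps, each of which costs arbitrarily little Hofer norm.

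\medskip\noindent\textbf{Step 1: finitely many special leaves.}
Choose Morse functions $f_i$ on $P_i$ which near each critical point are a constant plus a quadratic form in Darboux coordinates. By the hypothesis on $P_1$, we may take the forms for $f_1$ of the shape $\pm\frac12(q^2+p^2)+Q'(w_1)$. Multiply both functions by a small $\tau>0$. The fixed points of the time-one maps are then the critical points, and they are nondegenerate.

Near each critical point add $\pm\zeta(\frac12(q^2+p^2))\chi(w_1)$ to $f_1$. Here $\chi$ is a cutoff equal to one near $0$. The function $\zeta$ has very small support and satisfies $\zeta(0)=0$, $\zeta'=\pi-\tau$ near $0$, and $-\tau<\zeta'\leq\pi-\tau$. An affected trajectory stays in the chart and rotates $(q,p)$ by an angle of absolute value in $(0,\pi]$. On $\{q=p=0\}$ the flow is unchanged. So no new fixed point appears.

Let $\phi_1$ be the time-one map of $r_1f_1+r_2f_2$, cut off away from $\Sigma$. Its leafwise intersection points lie on finitely many \emph{special} leaves. Near each of them, $\phi_1$ is the product of the cotangent lift of a translation of $T$ with a linear map
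\[
L(q,p,w)=(-q,-p,L'w),\qquad\det(L'-1)\neq0 .
\]
We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $\chi(z)$ be a cutoff equal to one near $0$. A Hamiltonian $G_t(y,\rho)\chi(z)$ moves $z$ by $\phi^s_\chi$ with $|s|\leq\max|G|$. For small $|s|$, the only fixed point of $L\phi_\chi^s$ or of $\phi_\chi^sL$ is the origin.
\end{itemize}

\medskip\noindent\textbf{Step 2: four segments in each special leaf.}
We first construct $\psi_0\in\Ham_c(T^*T)$. Start with $[\id,S_T]$, cut off at large $\rho$, where $S_T$ is a Morse function with four critical points. In a Morse chart at an extremum, $S_T=\text{const}+\frac\varepsilon2(y_1^2+y_2^2)$ with $\varepsilon=\pm1$. Let $y_1^*$ be the momentum dual to $y_1$. Compose on both sides with the time-one map of a local cutoff of $-\varepsilon(y_1^*)^2$, which fixes the zero section pointwise. In the $(y_1,y_1^*)$-plane the result is
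\[
\begin{pmatrix}1&-2\varepsilon\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\varepsilon&1\end{pmatrix}
\begin{pmatrix}1&-2\varepsilon\\0&1\end{pmatrix}
=-\begin{pmatrix}1&0\\-\varepsilon&1\end{pmatrix}.
\]
Now exactly four points of $T$ are mapped to $T$. Near each of them the map has the form $[B,Q]$, where $Q$ is the saddle of Lemma \ref{lem:saddle} in a suitable chart.

Precompose with a cutoff of $[\id,\,s^2S(j^{-1}(y/s))-Q]$ for small $s>0$. Each of the four points is replaced by a segment $\sigma$. It lies in a rectangle $D=[-3,4]\x[-1,1]\subset T$ with coordinates $(u,\xi)$, near which the map is $[B,s^2S]$. Next compose with the cotangent lift of a diffeomorphism isotopic to the identity, cut off at large $\rho$. By the disk theorem we can arrange that
\begin{equation}\label{eq:B}
B(u,\xi)=y_0+\tfrac u8\,(k_1a_1,k_2a_2)+\xi\,\mathbf n ,
\end{equation}
where $\mathbf n$ is a short transverse vector whose sign matches the orientation. This formula embeds the annulus $\R/8\Z\x[-1,1]$ in $T$, and we take the four annuli disjoint. Finally conjugate by $\rho\mapsto s'\rho$ for small $s'>0$. This multiplies $S$ by $s'$. The resulting map $\psi_0$ is generated by a $C^0$-small Hamiltonian $G_t$ supported close to the zero section. From now on we absorb positive constant factors into $S$.

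Near each special leaf, precompose $\phi_1$ with the time-one map of $G_t\chi(z)$, and call the result $\phi_2$. By $(*)$, if $s'$ is small, the leafwise intersection points of $\phi_2$ are exactly the points of the segments $\sigma$. Absorbing the translation into $y_0$, we have
\[
\phi_2=[B,S]\x L\quad\text{near }D.
\]

\medskip\noindent\textbf{Step 3: winding.}
We describe the construction for one segment and carry it out for all. Embed a neighborhood of the core $\R/8\Z\x\{0\}$ of the annulus into $D$ by a map $\iota$ which is the identity near $[-1,2]\x\{0\}$ and sends the core into $\{\xi\leq0\}$. Let $C\subset D$ be the image of the core. Near $C$ define
\[
A=B\circ\iota^{-1},\qquad\Theta=[A,\bar S\circ\iota^{-1}]\x L,
\]
where $B$ now denotes the embedding \eqref{eq:B} of the annulus. Then $\Theta=\phi_2$ near $[-1,2]\x\{0\}$.

We apply Lemma \ref{lem:arc} to $\Gamma=\phi_2(C)$, $\Psi=\Theta\phi_2^{-1}$ and $\gamma=\phi_2\iota([\frac32,\frac{15}2]\x\{0\})$. The set $U$ is the complement of $\Sigma$ and of the circles $\phi_2(C')$, $\Theta(C')$ which belong to the other segments. These circles lie over other annuli, so they miss $\gamma$ and $\Psi(\gamma)$. The loop formed by $\gamma$ and $\Psi(\gamma)$ lies in $T^*T\x\{0\}$ and has class $\pm(k_1,k_2)$. We check the three hypotheses.
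\begin{enumerate}
\item Both arcs lie in $\{\rho(\mathbf n)>0\}$, because $\p_\xi S>0$ on $\{\xi\leq0\}\setminus\sigma$. So the loop is homotopic in $\{\rho\neq0\}$ to a loop on which $\rho_1,\rho_2$ are negative constants. That loop is contractible in $\operatorname{int}W_1\x\operatorname{int}W_2$, which misses $\Sigma$. A generic disk also misses the other circles.
\item The integral of $d\theta_1+d\theta_2$ over the loop vanishes by \eqref{eq:resonance}. The integrals of $\rho_1d\theta_1+\rho_2d\theta_2$ over the two arcs are the differences of the values of $S$ and of $\bar S$ at the ends. These agree.
\item In the coordinate trivialization, $d\Psi$ preserves the vertical subspace of $T^*T$ and is the identity in $z$. So its Maslov index is zero there. This trivialization is invariant under both Reeb flows. Its determinant therefore winds $\pm(k_1\mu_1+k_2\mu_2)/2=0$ times along the loop, and it extends over the disk.
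\end{enumerate}
Compose $\phi_2$ on the left with the resulting maps, and call the result $\phi_3$. These maps are supported off $\Sigma$, so $\phi_3$ has the same leafwise intersection points as $\phi_2$. Moreover $\phi_3=\Theta$ near $C$. From now on $(u,\xi)$ denote the coordinates near $C$ given by $\iota$, and we drop $\iota$ from the notation.

Consider the compact set
\[
\Omega=\{(A(y),\,sA_*d\bar S(y),\,0)\mid y\in C,\ 0\leq s\leq2\}.
\]
The set $Z=\phi_3(T\setminus C)\cap\Omega$ is compact, because $\phi_3=\Theta$ near $C$. It misses $\Theta(C)$ and the other circles $\Theta(C')$. It also misses $\Sigma$. Indeed $\Omega\cap\Sigma=A(C)$, and a point of $T$ which is mapped into $A(C)$ is a leafwise intersection point, hence lies in $\sigma\subset C$. Since $\dim T+\dim\Omega\leq4<\dim M$, a generic small Hamiltonian diffeomorphism supported near $Z$ removes these intersections. Keeping the other properties of $\phi_3$, we may thus assume that
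\begin{equation}\label{eq:general}
T\cap\phi_3^{-1}(\Omega)=C .
\end{equation}

\medskip\noindent\textbf{Step 4: from segments to annuli.}
By \eqref{eq:general} and compactness, $\Omega$ has a product neighborhood $O=O_1\x O_2\subset T^*T\x\R^{2N-4}$ with the following property: if $x\in\Sigma$, $z(x)\in O_2$ and $\phi_3(x)\in O$, then $\phi_3=\Theta$ near $x$. We take the neighborhoods of different sets $\Omega$ disjoint. Choose cutoffs $\chi_i$ supported in $O_i$, with $\chi_1=\chi_2=1$ near $\Omega$. Let $\psi_\delta$ be the time-one map of
\[
-\big((S_\delta-\bar S)\circ A^{-1}\big)\,\chi_1\chi_2,
\]
and put $\phi_4=\psi_\delta\phi_3$. This Hamiltonian tends to zero uniformly as $\delta\to0$.

Since $\p_u\bar S=0$ on $C$ and $0\leq b'\leq2$, the segments
\[
\big(A(y),\,A_*((1-s)d\bar S+s\,dS_\delta),\,0\big),\qquad0\leq s\leq1,\quad|\xi(y)|\leq3\delta,
\]
approach $\Omega$ as $\delta\to0$. For small $\delta$ they lie in the interior of $\{\chi_1=\chi_2=1\}$. Hence
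\begin{equation}\label{eq:normal}
\phi_4=[A,S_\delta]\x L\quad\text{on a neighborhood $V\subset M$ of }\{|\xi|\leq3\delta\}\subset T .
\end{equation}

Let $x$ be a leafwise intersection point of $\phi_4$. If $\phi_3(x)$ were outside all the sets $O$, then $x$ would be a leafwise intersection point of $\phi_3$. This is impossible, as $\phi_3(\sigma)\subset\Omega$. So $\phi_3(x)$ and $\phi_4(x)$ lie in some $O$. Then $z(x)\in O_2$ and $\phi_3(x)=\Theta(x)$. For small $\delta$, $(*)$ gives $z(x)=0$. If $|\xi(x)|>3\delta$, then $\phi_4(x)=\Theta(x)\notin\Sigma$. So by \eqref{eq:normal}, the leafwise intersection points of $\phi_4$ are exactly the points of the annuli $\{|\xi|\leq\delta\}$. We now fix $\delta$.

\medskip\noindent\textbf{Step 5: changing the hypersurface.}
Let $\chi_0$ be an even cutoff which equals one on $[-2,2]$ and is supported in $[-3,3]$. For small $c>0$ and $0<\varsigma\leq1$, put
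\[
X(q)=\varsigma(c^2-q^2),\qquad h(z_1)=p\,X(q)\,\chi_0(q/c)\,\chi_0(p/c)\,\chi_0(|w_1|/c).
\]
Let $\Sigma_1'$ be $\{\rho_1+h=0\}$ near each Reeb orbit over a critical point of $f_1$, and let it equal $\Sigma_1$ elsewhere. Its characteristics are given there by $\dot\theta_1=1$, $\dot z_1=X_h$. Along a leaf of $\Sigma'=\Sigma_1'\x\Sigma_2$ the following are constant:
\begin{itemize}
\item the values of $h$ and of $\rho=-h\,d\theta_1$;
\item the signs of $p$, of $q-c$ and of $q+c$;
\item the vector $w$, provided that $p=0$ or $|w_1|<2c$.
\end{itemize}
Every leaf of $\Sigma'$ lies within $O(c)$ of a leaf of $\Sigma$, and the leaf relation of $\Sigma$ is closed. So for small $c$, all leafwise intersection points of $\phi_4$ on $\Sigma'$ lie in the sets $V$. Fix such a $c$, small enough that also
\[
\{|\xi|\leq2\delta,\ |q|\leq c,\ |(\rho,p,w)|\leq c\}\subset V .
\]
Then fix $\varsigma$ so small that $\Sigma_1'$ lies in the given $C^\infty$-neighborhood of $\Sigma_1$.

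On the annulus around $C$ consider $\vartheta=\theta_1\circ A-\theta_1$, with values in $\R/a_1\Z$. Since $C$ is contractible in $T$, a lift $\tilde\vartheta$ satisfies $\tilde\vartheta(u+8,\xi)=\tilde\vartheta(u,\xi)+k_1a_1$. So, given $t\in\R$, each point $y$ of the annulus has a unique lift $\tilde y$ with
\[
s:=t-\tilde\vartheta(\tilde y)\in[-\tfrac12a_1,\ k_1a_1-\tfrac12a_1).
\]
Choose a smooth $\kappa:\R\to[0,1]$ which is supported in the interior of this interval and is positive at the multiples of $a_1$ in it. With $e$ from Lemma \ref{lem:escape} for $\delta'=2\delta$, define
\[
E(t,y)=\kappa(s)\,e(\tilde y),\qquad\bS=S_\delta+\nu E .
\]
We have $\p_t\bS=\nu\kappa'(s)e$ and $d_y\bS+\p_t\bS\,d\vartheta=dS_\delta+\nu\kappa(s)\,de$. By Lemma \ref{lem:escape}, for small $\nu>0$ the last expression can vanish only if $\kappa(s)=0$, and then $\kappa'(s)=0$ as well. Therefore
\begin{equation}\label{eq:key}
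d_y\bS+\p_t\bS\,d\vartheta=0\quad\Longrightarrow\quad\p_t\bS=0\ \text{ and }\ t\not\equiv\vartheta(y)\pmod{a_1}.
\end{equation}

For $|q|<c$, the flow $\dot q=X(q)$ takes $q$ to $-q$ at exactly one time, namely
\[
t(q)=\frac1{\varsigma c}\log\frac{c-q}{c+q},\qquad t'(q)=-\frac2{X(q)}.
\]
Each derivative of $t(q)$ grows at most exponentially in $|t(q)|$. Each derivative of $E$ has Gaussian decay in $t$, because $t=k_1a_1u(\tilde y)/8+O(1)$. Hence $E(t(q),y)$ extends smoothly by zero to $|q|\geq c$. Let $\chi_3(\rho,p,w)$ be a cutoff which equals one near $0$ and is supported in the ball of radius $c$. In each set $V$, precompose $\phi_4$ with the time-one map of
\[
\mathcal E=-\nu E(t(q),y)\,\chi_3(\rho,p,w),
\]
and call the result $\phi$. We claim that for small $\nu>0$ it has no leafwise intersection point on $\Sigma'$.

Suppose that $x=(y,\rho,q,p,w)$ is one. It lies in some $V$, since $\phi=\phi_4$ elsewhere. We have $z(\phi(x))=Lz+O(\nu)$, with no error term if $x\notin\operatorname{supp}\mathcal E$. The sign of $p$ is constant on the leaf, so $p=O(\nu)$, and $p=0$ if $x\notin\operatorname{supp}\mathcal E$. If $x\in\operatorname{supp}\mathcal E$, then $|w_1|\leq c$. In both cases $w$ is constant on the leaf, so $w=L'w+O(\nu)$. Thus $(\rho,p,w)=O(\nu)$. For small $\nu$, the trajectory of $\mathcal E$ through $x$ therefore stays in the interior of $\{\chi_3=1\}$.

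It follows that the $q$-coordinate of $\phi(x)$ is $-q$. Since the signs of $q\pm c$ are constant on the leaf, $|q|<c$. Evaluating the derivatives of $\bS$ at $(t(q),y)$, we obtain
\[
\phi(x)=\Big(A(y),\ A_*(\rho+d_y\bS),\ -q,\ -p+\frac{2\,\p_t\bS}{X(q)},\ L'w\Big).
\]
At both $x$ and $\phi(x)$ the cutoffs in $h$ equal one. The equality $h(\phi(x))=h(x)$ then says that
\[
h(x)=pX(q)=\p_t\bS .
\]
Both points have $\rho=-h(x)\,d\theta_1$, which gives $d_y\bS+h(x)\,d\vartheta=0$. By \eqref{eq:key}, $p=0$ and $t(q)\not\equiv\vartheta(y)$ modulo $a_1$.

But on $\{p=0\}$ the characteristic through $x$ solves $\dot\theta_1=1$, $\dot q=X(q)$. When it reaches $-q$, the angle $\theta_1$ has advanced by $t(q)$. Since $\phi(x)$ lies on the leaf through $x$, we must have $\vartheta(y)\equiv t(q)$ modulo $a_1$. This contradiction proves Theorem B. \qed

\section{Applications}

\subsection{Proof of Corollary A and B}
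Let $\Sigma_i$ be Zoll and let $\Sigma_i'$ be close to it, with rotation function $\Delta_i'$. By the almost additivity recalled in the appendix, for every $T_0>0$,
\[
I(\Sigma_i')\subset\frac1{T_0}\Big[\min_x\Delta_i'(x,T_0)-C,\ \max_x\Delta_i'(x,T_0)+C\Big],
\]
where $C$ depends only on the dimension. Take for $T_0$ a large multiple of $a_i$, and then take $\Sigma_i'$ close to $\Sigma_i$. We see that $I(\Sigma_i')$ lies in any prescribed neighborhood of $\mu_i/a_i$. So if $\mu_1/a_1\neq\mu_2/a_2$, all nearby pairs are non-resonant. Their minimal periods have a positive lower bound, and (A2) gives $(1)\Rightarrow(2)$ in Corollary A. The converse is Theorem B. A round sphere in $\mathbb C^n$ has $\mu=2n$ and orbit space $\mathbb{CP}^{n-1}$.

The cosphere bundle of radius $s$ in $T^*S^n$ is Zoll, with $a=2\pi s$ and $\mu=2(n-1)$. Its orbit space has dimension $2n-2$ and is $S^2$ for $n=2$. Its Rabinowitz Floer homology is nonzero and does not change under small deformations \cite{CF,CFO}. For $s_1\neq s_2$, Corollary B thus follows from (A2).

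For $s_1=s_2$, Theorem B gives $\Sigma_1'$ and $F$ such that $\A_F$ has no critical point. The rotation intervals of $\Sigma_1'$ and $\Sigma_2$ consist of positive numbers, so both complexes are finite dimensional in each degree. Each therefore contains a cycle $x_i$ and a finitely supported cocycle $\zeta_i$ with $\zeta_i(x_i)=1$. The cocycle $\zeta_1\otimes\zeta_2$ is defined on the completed tensor product and takes the value one on $x_1\otimes x_2$. Hence $\RFH(\Sigma_1'\x\Sigma_2,M)\neq0$. \qed

\section{Appendix: Index estimate}

For a path of symplectic matrices starting at the identity, let $\pi\Delta$ be the change in the argument of the complex determinant of its unitary part. We use two classical facts, each valid up to an error bounded in terms of the dimension: $\Delta$ is additive under products of paths \cite{BG}, and $\Delta$ equals the Conley--Zehnder index \cite{SZ}. In particular $\Delta_i$ is almost additive under concatenation of Reeb segments, and $|\Delta_i(x,T)|\leq C(|T|+1)$.

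The functionals $\A_{F,R}$ are Hamiltonian action functionals with parameter $\eta\in\R^2$. Their critical points are graded by the parametrized Robbin--Salamon index $\mu$ of Bourgeois--Oancea \cite{BO}. Its differences are the spectral flows of the Hessian and give the dimensions of the moduli spaces. It is additive for split data, and it does not depend on $R$ at a critical point with $|\eta_1|<R$.

Deleting the rows and columns of the Hessian which belong to $\eta$ changes it by an operator of rank at most four. So $\mu(v,\eta)$ differs by a bounded amount from the Conley--Zehnder index of $v$ as an orbit of $\eta_1H_1+\eta_2H_2+F$. The part of the linearized flow with $t\leq\frac12$ lies in a compact family. The part with $t\geq\frac12$ splits, and in each factor
\[
d\phi^t_{g(r)}=d\phi_r^{\,tg'(r)}\circ\big(1+tg''(r)\,X_r\otimes dr\big).
\]
The second factor is a path of shears, whose index is bounded. The Liouville flow identifies the level $r\in[\frac12,1]$ with $\Sigma_i$ by uniformly bounded maps. The two facts above now give \eqref{eq:index}.

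\begin{thebibliography}{CFO}
\bibitem[AM]{AM} A. Abbondandolo, W. Merry, \emph{Floer homology on the time-energy extended phase space}, arXiv:1411.4669.
\bibitem[AF]{AF} P. Albers, U. Frauenfelder, \emph{Leaf-wise intersections and Rabinowitz Floer homology}, J. Topol. Anal. 2 (2010), 77--98.
\bibitem[Ba]{Ba} S. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.
\bibitem[BG]{BG} J. Barge, \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. 294 (1992), 235--265.
\bibitem[BO]{BO} F. Bourgeois, A. Oancea, \emph{The index of Floer moduli problems for parametrized action functionals}, arXiv:1207.5360.
\bibitem[CF1]{CF} K. Cieliebak, U. Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. 239 (2009), 251--316.
\bibitem[CF2]{CF2} K. Cieliebak, U. Frauenfelder, \emph{Morse homology on noncompact manifolds}, J. Korean Math. Soc. 48 (2011), 749--774.
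\bibitem[CFO]{CFO} K. Cieliebak, U. Frauenfelder, A. Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 957--1015.
\bibitem[EP]{EP} Y. Eliashberg, L. Polterovich, \emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms}, Internat. J. Math. 4 (1993), 727--738.
\bibitem[Gi1]{Gi1} V. Ginzburg, \emph{Coisotropic intersections}, Duke Math. J. 140 (2007), 111--163.
\bibitem[Gi2]{Gi2} V. Ginzburg, \emph{On the Maslov class rigidity for coisotropic submanifolds}, arXiv:0910.5037.
\bibitem[GG]{GG} V. Ginzburg, B. G\"urel, \emph{Fragility and persistence of leafwise intersections}, arXiv:1409.7746.
\bibitem[GZ]{GZ} F. Gironella, S. Zhang, \emph{On leafwise intersections of regular coisotropic submanifolds}, arXiv:2612.33412.
\bibitem[G\"u]{Gu} B. G\"urel, \emph{Leafwise coisotropic intersections}, arXiv:0905.4139.
\bibitem[Ho]{Ho} H. Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.
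\bibitem[Ka1]{Ka1} J. Kang, \emph{K\"unneth formula in Rabinowitz Floer homology}, arXiv:1006.0810.
\bibitem[Ka2]{Ka2} J. Kang, \emph{Generalized Rabinowitz Floer homology and coisotropic intersections}, arXiv:1003.1009.
\bibitem[Mo]{Mo} J. Moser, \emph{A fixed point theorem in symplectic geometry}, Acta Math. 141 (1978), 17--34.
\bibitem[Ru]{Ru} D. Ruelle, \emph{Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985), 109--115.
\bibitem[SZ]{SZ} D. Salamon, E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.
\bibitem[Us]{Us} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. 184 (2011), 1--57.
\bibitem[Z1]{Z1} F. Ziltener, \emph{Coisotropic submanifolds, leafwise fixed points, and presymplectic embeddings}, arXiv:0811.3715.
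\bibitem[Z2]{Z2} F. Ziltener, \emph{Leafwise fixed points for $C^0$-small Hamiltonian flows}, arXiv:1408.4578.
\end{thebibliography}
\end{document}
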